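\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title[Torus symmetries of low rank vector bundles]{The maximal torus symmetry of a low rank vector bundle on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kaneyama and Klyachko, a vector bundle of rank $r<n$ on $\PP^n$ splits if it is equivariant under an $n$-dimensional torus. We extend this theorem to arbitrary subtori: if such a bundle does not split and is equivariant under a torus of dimension $d$, then $d\leq r/2+1$. The bound is attained for every even $r$, and for $r\geq 6$ only by weighted null correlation bundles. When $r\leq n-2$ we obtain the bound $d(d-1)\leq 2r$. We also show that a general torus of dimension four forces splitting for all $r<n$.
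\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Vector bundles of rank $r<n$ on $\PP^n$ that are not direct sums of line bundles are notoriously hard to find. In rank $n-1$ there are classical examples, the simplest being the null correlation bundles on spaces of odd dimension. In smaller rank the examples are exceptional, like Horrocks' bundles of rank three on $\PP^5$ (see \cite{Ho2}), and Hartshorne conjectured in \cite{Ha} that every bundle of rank two splits when $n\geq 7$. Since the classical examples are very symmetric, one is led to ask how much symmetry a non-split bundle of low rank may have.

For tori, the first answer was given by Kaneyama and Klyachko (cf. \cite[Corollary~3.5]{Ka}, \cite[Theorem~6.1.2]{Kl}): a bundle of rank $r<n$ that is equivariant under the full $n$-dimensional torus splits. Ilten and S\"u\ss{} considered the subtorus that rescales $d$ of the coordinates and fixes the others, and proved that its equivariant bundles split when $r<\min\{n,d+3\}$ (cf. \cite[Theorem~8.1]{IS}; see \cite{St} for another proof in rank two). The shape of the subtorus matters in their theorem, as the null correlation bundle on $\PP^3$ shows. For an arbitrary subtorus of dimension $d$, restriction to a suitable coordinate subspace gives splitting for $r<d$, and we are not aware of a better general bound in the literature.

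In this paper we find the optimal bound for arbitrary subtori, over an algebraically closed field of any characteristic. We restrict the bundle to the invariant linear subspaces on which the torus has a dense orbit, and use the Bia{\l}ynicki-Birula cells of these subspaces to turn cohomology classes into weights at a fixed point. A bundle of small rank has few weights, so most of its cohomology must vanish. It is then given by a monad, whose two ends can be compared through the weights that they produce.\par\medskip

\noindent{\bf Outline.} Section \ref{sec:prelim} collects the facts we need on gradings and monads. In Section \ref{sec:weights} we relate cohomology to weights, and in Section \ref{sec:toric} we bound the rank of a monad that is equivariant under a full torus. These results are combined in Section \ref{sec:main}, where we prove our main statement (Theorems \ref{thm:bound} and \ref{thm:equality}):

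\begin{theorem*}
Let $T$ be a torus of dimension $d$ acting effectively on $\PP^n$, and let $E$ be a non-split $T$-equivariant vector bundle of rank $r<n$. Then:
\begin{enumerate}
\item $r\geq 2d-2$;
\item if $r=2d-2$ and $d\geq 4$, then $n=2d-1$ and, up to a twist and a choice of coordinates, $E$ is one of the weighted null correlation bundles of Section \ref{ssec:example};
\item if $r\leq n-2$, or if $n$ is even, then $r\geq\binom d2$.
\end{enumerate}
\end{theorem*}

In particular the theorem of Kaneyama and Klyachko holds for every subtorus of dimension larger than $(n+1)/2$, and this threshold is optimal for every odd $n\geq 3$. For $d\geq 6$, item (1) also improves the bound of Ilten and S\"u\ss{} for the subtori that they consider.

The weights of the tori in the extremal examples satisfy many linear relations. In the absence of short relations much less symmetry is needed (Theorem \ref{thm:general}):

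\begin{theorem*}
Let $T$ be a torus acting on $\PP^n$, $n\geq 4$, and assume that at some fixed point any four of the $n$ tangent weights are linearly independent. Then every $T$-equivariant vector bundle of rank less than $n$ splits. The assumption holds for a general subtorus of dimension four.
\end{theorem*}

We do not classify the extremal bundles for $d=2,3$, and we do not know whether item (3) is optimal.

\section{Preliminaries on equivariant bundles}\label{sec:prelim}

We work over an algebraically closed field $k$. A vector bundle on $\PP^n$ is {\em split} if it is a direct sum of line bundles, and we write $\HH^p_*(E):=\bigoplus_{t\in\Z}\HH^p(\PP^n,E(t))$. This module has finite length for $0<p<n$. We will use Horrocks' criterion (cf. \cite{Ho1}): $E$ splits if and only if $\HH^p_*(E)=0$ for all $0<p<n$.

\subsection{Generalities on gradings}\label{ssec:gradings}
Let $T$ be a torus of dimension $d$ acting on $\PP^n$ with finite kernel. We lift the action to $\mathbb A^{n+1}$, and let the second factor of $\widehat T:=T\times\mathbb G_m$ act by homotheties.

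\subsubsection{} The character lattice of $\widehat T$ will be denoted by $M$. We choose coordinates in which the action is diagonal, so that $S=k[x_0,\dots,x_n]$ is $M$-graded, and we set $u_j:=\deg x_j$. The $u_j$ span the $(d+1)$-dimensional space $M_\Q$, and they need not be distinct. Restriction to the homotheties gives a linear form $|\cdot|$ on $M$ with $|u_j|=1$ for all $j$.

\subsubsection{} We identify $T$-equivariant bundles on $\PP^n$ with $\widehat T$-equivariant bundles on $\mathbb A^{n+1}\setminus\{0\}$. Then $\HH^p_*(E)=\HH^p(\mathbb A^{n+1}\setminus\{0\},E)$ is an $M$-graded $S$-module, whose part of degree $m$ is written $\HH^p_*(E)_m$.

\subsubsection{} For $a\in M$, we denote by $\cO_a$ the equivariant line bundle given by the free module with one generator of degree $a$; its underlying bundle is $\cO(-|a|)$. An equivariant map $\cO_a\to\cO_b$ is a polynomial of degree $a-b$. If an equivariant bundle $B$ splits, then $\HH^0_*(B)$ is a graded free module, so $B$ is a sum of bundles $\cO_a$.

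\subsubsection{} For $J\subset\{0,\dots,n\}$, we denote by $\PP_J$ the subspace defined by $x_j=0$, $j\notin J$, and we set $p_i:=\PP_{\{i\}}$. We call $\PP_J$ {\em toric} if the $u_j$, $j\in J$, are linearly independent. The maximal toric subspaces have dimension $d$.

\subsubsection{}\label{sssec:weights} The restriction of an equivariant bundle $E$ of rank $r$ to the punctured line over $p_i$ is a graded free $k[x_i^{\pm1}]$-module. The degrees of a homogeneous basis define a multiset
$$W_i(E)\subset M_\Q/\Q u_i$$
of $r$ elements, the {\em weights of $E$ at $p_i$}. They are always counted with multiplicity. They are additive in exact sequences, change sign under duality, and are not affected by restriction to a subspace $\PP_J$ containing $p_i$.

\subsection{Intermediate cohomology and monads}\label{ssec:monads}

The statements of this section are known. We include short proofs, which also show that the gradings are preserved.

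\begin{lemma}\label{lem:propagate}
Let $E$ be a vector bundle on $\PP^n$, let $P$ be a linear subspace of dimension $s$, and let $a,b\geq1$ satisfy $a\leq s-b$. If $\HH^p_*(E_{|P})=0$ for $a\leq p\leq s-b$, then $\HH^p_*(E)=0$ for $a\leq p\leq n-b$. In particular, $E$ splits if its restriction to some plane splits.
\end{lemma}

\begin{proof}
By induction we may assume that $P$ is a hyperplane, with equation $x$. If $\HH^p_*(E_{|P})=0$, multiplication by $x$ is surjective on $\HH^p_*(E)$ and injective on $\HH^{p+1}_*(E)$. For $a\leq p\leq s-b$ both graded modules have finite length, so they vanish.
\end{proof}

\begin{definition}
A {\em minimal monad} for $E$ is a complex of split bundles
\begin{equation}\label{eq:monad}
A\stackrel{g}{\longrightarrow}B\stackrel{f}{\longrightarrow}C,
\end{equation}
in which $g$ is injective and $f$ is surjective at every point, $E\simeq\ker f/\operatorname{im}g$, and no entry of $f$ or $g$ is a non-zero constant. When $E$ is equivariant we require the complex and the isomorphism to be equivariant.
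\end{definition}

The dual of a minimal monad is a minimal monad for $E^\vee$, and its restriction to a linear subspace $P$ of positive dimension is one for $E_{|P}$.

\begin{lemma}\label{lem:kernel}
In a minimal monad on $\PP^n$ with $C\neq0$ we have $\rk B-\rk C\geq n$. Dually, if $A\neq 0$ then $\rk B-\rk A\geq n$.
\end{lemma}

\begin{proof}
The maximal minors of $f$ generate a proper ideal of $S$, which has height $n+1$ because $f$ is surjective. By \cite{EN} this height is at most $\rk B-\rk C+1$.
\end{proof}

The following construction is due to Horrocks (see \cite{BH}).

\begin{lemma}\label{lem:monad}
Let $E$ be an equivariant bundle on $\PP^n$, $n\geq3$, with $\HH^p_*(E)=0$ for $2\leq p\leq n-2$. Then $E$ has a minimal monad. If moreover $\HH^{n-1}_*(E)=0$, we may take $A=0$.
\end{lemma}

\begin{proof}
A set of homogeneous generators of $\HH^1_*(E)$ defines an equivariant extension $0\to E\to Q\to C\to0$, with $C$ split. It satisfies $\HH^1_*(Q)=0$ and $\HH^p_*(Q)=\HH^p_*(E)$ for $2\leq p\leq n-1$. If $\HH^{n-1}_*(E)=0$, then $Q$ splits and we take $A=0$, $B=Q$.

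In general we apply the same construction to $Q^\vee$ and dualize, obtaining $0\to A\to B\to Q\to 0$ with $A$ split and $\HH^{n-1}_*(B)=0$. For $1\leq p\leq n-2$ we have $\HH^p_*(B)\subset\HH^p_*(Q)=0$, so $B$ splits. Finally, a non-zero constant entry determines a direct summand of the complex of the form $\cO_a\stackrel{\sim}{\to}\cO_a$, which may be removed.
\end{proof}

\begin{corollary}\label{cor:ends}
Let $E$ be a non-split equivariant bundle of rank $r<n$ on $\PP^n$, and let $P\subseteq\PP^n$ be a coordinate subspace of dimension $s\geq 3$. Then $A\neq0$ and $C\neq0$ in any minimal monad for $E_{|P}$.
\end{corollary}

\begin{proof}
If $A=0$, then $\HH^p_*(E_{|P})=0$ for $2\leq p\leq s-1$. By Lemmas \ref{lem:propagate} and \ref{lem:monad}, $E$ has a minimal monad on $\PP^n$ whose first term is zero. Its last term is not zero, since $E$ does not split, and Lemma \ref{lem:kernel} gives $r\geq n$, a contradiction. The case $C=0$ is dual.
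\end{proof}

We will also need a theorem of Mohan Kumar, Peterson and Rao (cf. \cite{KPR}), whose proof by exterior powers we recall.

\begin{proposition}\label{prop:KPR}
If a bundle $E$ of rank $r$ on $\PP^n$, $n\geq 2$, has a minimal monad with $C\neq0$, then $r\geq2\lfloor n/2\rfloor$.
\end{proposition}

\begin{proof}
For $q\geq0$, the $q$-th exterior power of the monad is a complex of split bundles
$$K^t=\bigoplus_{a+b+c=q,\ c-a=t}D^aA\otimes\textstyle\bigwedge^bB\otimes S^cC,\qquad -q\leq t\leq q,$$
where $D^a$ denotes divided powers. Its only cohomology sheaf is $\bigwedge^qE$, in degree zero. Indeed, the monad is locally the direct sum of $E$ and of the identity maps of $A$ and $C$, and these two contribute Koszul complexes.

In the spectral sequence $\HH^j_*(K^t)\Rightarrow\HH^{t+j}_*(\bigwedge^qE)$ only the rows $j=0,n$ are non-zero. Therefore
\begin{equation}\label{eq:gap}
\HH^p_*(\textstyle\bigwedge^qE)=0\quad\mbox{for }q<p<n-q,
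\end{equation}
and the same holds for $E^\vee$.

Now let $q=\lfloor n/2\rfloor$. By minimality, the map $\HH^0_*(K^{q-1})\to\HH^0_*(K^q)=\HH^0_*(S^qC)$ has non-zero cokernel. This cokernel survives in the spectral sequence because $K^{q-n-1}=0$. Hence $\HH^q_*(\bigwedge^qE)\neq0$, and in particular $q\leq r$. But $\bigwedge^qE$ is a twist of $\bigwedge^{r-q}E^\vee$, and if $r<2q$ then $r-q<q<n-(r-q)$. This contradicts (\ref{eq:gap}) for $\bigwedge^{r-q}E^\vee$.
\end{proof}

\section{Cohomology and weights at fixed points}\label{sec:weights}

Throughout this section $E$ is an equivariant bundle of rank $r$ on $\PP^n$.

\subsection{The weights produced by a cohomology class}\label{ssec:cousin}

Any ordering of the coordinates of a toric subspace gives a decomposition of it into Bia{\l}ynicki-Birula cells. We will compute cohomology with the Cousin complex of this decomposition, in the manner of Kempf \cite{Ke}, and then let the ordering vary.

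\begin{lemma}\label{lem:cousin}
Let $\PP_J$ be a toric subspace, $i\in J$, $m\in M$, and let $I\subset J\setminus\{i\}$ be a subset with $p$ elements. Then at least $\dim\HH^p_*(E_{|\PP_J})_m$ weights of $E$ at $p_i$ are of the form
$$m+\sum_{j\in J\setminus\{i\}}c_ju_j,\qquad\mbox{with } c_j>0\mbox{ for }j\in I,\quad c_j\leq0\mbox{ for }j\notin I.$$
\end{lemma}

\begin{proof}
Write $J=\{j_0,\dots,j_s\}$ with $I=\{j_0,\dots,j_{p-1}\}$ and $j_p=i$. Let $U$ be the punctured affine cone over $\PP_J$, and filter it by the invariant closed subsets
$$Z_q:=\{x_{j_0}=\dots=x_{j_{q-1}}=0\},\qquad U=Z_0\supset Z_1\supset\dots\supset Z_{s+1}=\emptyset.$$
The stratum $Z_q\setminus Z_{q+1}$ is cut out by a regular sequence of length $q$ in the affine open set $\{x_{j_q}\neq0\}$. Thus the local cohomology of $E_{|\PP_J}$ along it is concentrated in degree $q$. It follows that $\HH^p_*(E_{|\PP_J})$ is a graded subquotient of
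$$\HH^p_{(x_j,\ j\in I)}(F),\qquad\mbox{where }F:=\HH^0(U\cap\{x_i\neq0\},E_{|\PP_J}).$$

The module $F$ is graded and projective over $R:=k[x_j,\ j\in J][x_i^{-1}]$. Since $\PP_J$ is toric, the homogeneous elements of $R$ are multiples of monomials, and $(x_j,\ j\in J\setminus\{i\})$ is its only maximal homogeneous ideal. By the graded Nakayama lemma $F$ has a homogeneous basis, whose degrees represent $W_i(E)$.

Finally, $\HH^p_{(x_j,\ j\in I)}(R)$ has as a $k$-basis the Laurent monomials in which the exponent of $x_j$ is negative for $j\in I$, arbitrary for $j=i$, and non-negative otherwise. These monomials have distinct degrees. Hence each basis element of $F$ contributes at most one dimension in degree $m$, and it does so only if its weight has the stated form.
\end{proof}

Different subsets $I$ give different weights, so we recover an inequality that, for toric bundles, goes back to Klyachko \cite{Kl}:

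\begin{corollary}\label{cor:binomial}
If $P$ is a toric subspace of dimension $s$ and $\HH^p_*(E_{|P})\neq0$, then $r\geq\binom sp$.
\end{corollary}

One of the cases of equality will be needed later on.

\begin{lemma}\label{lem:six}
Let $P$ be a toric subspace of dimension four. If $r=6$ and $\HH^2_*(E_{|P})\neq0$, then $\HH^1_*(E_{|P})=\HH^3_*(E_{|P})=0$.
\end{lemma}

\begin{proof}
Say $P=\PP_{\{0,\dots,4\}}$, and let $\HH^2_*(E_{|P})_m\neq0$. By Lemma \ref{lem:cousin} the six weights at $p_0$ can be written as $m+\sum_{j=1}^4c_ju_j$, and each of them has exactly two positive coefficients $c_j$.

Fix $j\in\{1,\dots,4\}$, and let $H\subset P$ be the hyperplane $x_j=0$. Let $t^+\geq0$ and $t^-\leq0$ be the largest and the smallest integers $t$ with $\HH^2_*(E_{|P})_{m+tu_j}\neq0$. The exact sequence
$$\HH^1_*(E_{|H})_\mu\to\HH^2_*(E_{|P})_{\mu-u_j}\to\HH^2_*(E_{|P})_\mu\to\HH^2_*(E_{|H})_\mu$$
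shows that $\HH^1_*(E_{|H})$ is non-zero in degree $m+(t^++1)u_j$, and that $\HH^2_*(E_{|H})$ is non-zero in degree $m+t^-u_j$. Applying Lemma \ref{lem:cousin} to $H$, we find three weights with $c_j=t^++1$ and three with $c_j=t^-$. So each $c_j$ takes exactly two values on $W_0(E)$, and every weight attains the larger value for exactly two indices $j$.

Suppose that $\HH^1_*(E_{|P})\neq0$. Lemma \ref{lem:cousin} then provides weights $\alpha^1,\dots,\alpha^4$ with $c_j(\alpha^j)>c_j(\alpha^l)$ whenever $l\neq j$. The weight $\alpha^1$ attains the smaller value for $j=2,3,4$, a contradiction. The vanishing of $\HH^3_*(E_{|P})$ follows by applying this to $E^\vee$ and using Serre duality.
\end{proof}

\subsection{Tori in general position}\label{ssec:general}

Up to a common sign, the tangent weights of $T$ at $p_0$ are the $u_j-u_0$, $1\leq j\leq n$. A set of them is independent if and only if the corresponding $u_j$ are independent in $M_\Q/\Q u_0$.

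\begin{theorem}\label{thm:general}
Assume that $n\geq4$, and that any four of the tangent weights of $T$ at some fixed point are linearly independent. Then every non-split $T$-equivariant bundle has rank at least $n$.
\end{theorem}

\begin{proof}
We may choose the coordinates so that the fixed point is $p_0$. Let $E$ be non-split of rank $r$. For $1\leq j<l\leq n$ the plane $\PP_{\{0,j,l\}}$ is toric, and by Lemma \ref{lem:propagate} the restriction of $E$ to it has non-zero $\HH^1_*$. Lemma \ref{lem:cousin}, with $I=\{j\}$ and with $I=\{l\}$, gives $\alpha,\alpha'\in W_0(E)$ such that
$$\alpha-\alpha'=cu_j-c'u_l,\qquad c,c'>0.$$
By our assumption, the unordered pair $\{\alpha,\alpha'\}$ determines $\{j,l\}$. Hence $\binom r2\geq\binom n2$.
\end{proof}

\begin{remark}
The proof does not use that the action has finite kernel. For $d=4$ the assumption is the non-vanishing of finitely many determinants; it holds, for instance, when the tangent weights are $(j,j^2,j^3,j^4)$, $1\leq j\leq n$. The bound on the rank is attained by the tangent bundle.
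\end{remark}

\section{Monads on toric projective spaces}\label{sec:toric}

By Lemma \ref{lem:kernel}, a minimal monad on $\PP^d$ with exactly one non-zero end has cohomology of rank at least $d$. We will now show that, under a full torus action, two non-zero ends force almost twice this rank.

\begin{setup}\label{setup:toric}
We consider $\PP^d$, $d\geq3$, and assume that $u_0,\dots,u_d$ is a basis of $M_\Q$. We write $a_0,\dots,a_d$ for the coordinates of $a\in M_\Q$ in this basis, so that a weight $\alpha$ at $p_i$ has coordinates $\alpha_h$, $h\neq i$. We write $a>b$ if $a\neq b$ and $a_h\geq b_h$ for all $h$. We fix an equivariant bundle $E$ of rank $r$ with a minimal monad (\ref{eq:monad}) in which $A\neq0$ and $C\neq0$. Note that a non-zero entry $\cO_a\to\cO_b$ of $f$ or $g$ satisfies $a>b$.
\end{setup}

\begin{lemma}\label{lem:planes}
In the situation of Setup \ref{setup:toric}, let $i,j,l$ be distinct indices.
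\begin{enumerate}
\item If $\cO_\gamma$ appears $\mu$ times in $C$, then at least $\mu$ weights $\alpha\in W_i(E)$ satisfy
$$\alpha_j>\gamma_j,\qquad\alpha_l\leq\gamma_l,\qquad\alpha_h=\gamma_h\ \mbox{ for }h\neq i,j,l.$$
\item If $\cO_\delta$ appears $\mu$ times in $A$, then at least $\mu$ weights $\alpha\in W_i(E)$ satisfy
$$\alpha_j<\delta_j,\qquad\alpha_l\geq\delta_l,\qquad\alpha_h=\delta_h\ \mbox{ for }h\neq i,j,l.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict the monad to the plane $P=\PP_{\{i,j,l\}}$, and let $K$ be the kernel of $f_{|P}$. Then $\HH^1_*(K)$ is the cokernel of $\HH^0_*(B_{|P})\to\HH^0_*(C_{|P})$, which by minimality has dimension at least $\mu$ in degree $\gamma$. It injects into $\HH^1_*(E_{|P})$ because $\HH^1_*(A_{|P})=0$. Now (1) follows from Lemma \ref{lem:cousin} with $I=\{j\}$, and (2) is (1) for the dual monad.
\end{proof}

Given a point $p_i$, summands $\cO_\gamma$ of $C$ and $\cO_\delta$ of $A$, and an index $j\neq i$, we set:
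\begin{align*}
L_j(\gamma)&:=\{\alpha\in W_i(E)\mid\alpha_j>\gamma_j,\ \alpha_h\leq\gamma_h\mbox{ for }h\neq i,j\},\\
R_j(\delta)&:=\{\alpha\in W_i(E)\mid\alpha_j<\delta_j,\ \alpha_h\geq\delta_h\mbox{ for }h\neq i,j\}.
\end{align*}
The $d$ multisets $L_j(\gamma)$ are pairwise disjoint, and they are non-empty by Lemma \ref{lem:planes}. The same is true of the $R_j(\delta)$.

\begin{remark}\label{rem:single}
If $L_j(\gamma)$ has a single element, this element is $\gamma+cu_j$ with $c>0$. In fact, since $d\geq 3$, we may apply Lemma \ref{lem:planes} with two different values of $l$, and both must give the same weight. Similarly, if $R_j(\delta)$ has a single element, it is $\delta-cu_j$ with $c>0$.
\end{remark}

\begin{proposition}\label{prop:toric}
In the situation of Setup \ref{setup:toric} we have $r\geq2d-2$. If equality holds, then $A=\cO_\delta$ and $C=\cO_\gamma$ are line bundles, and $\delta-\gamma$ is a combination, with positive coefficients, of exactly two of the $u_j$.
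\end{proposition}

\begin{proof}
Write $A$, $B$ and $C$ as sums of equivariant line bundles. Suppose first that no summand of $B$ is involved both in a non-zero entry of $g$ and in a non-zero entry of $f$. Then $B=B'\oplus B''$ and $E=\coker(A\to B')\oplus\ker(B''\to C)$, so $r\geq 2d$ by Lemma \ref{lem:kernel}.

We may then assume that there are summands $\cO_\delta$, $\cO_b$, $\cO_\gamma$ of $A$, $B$, $C$ with $\delta>b>\gamma$. The set $\Delta:=\{h\mid\delta_h>\gamma_h\}$ is non-empty, and $\delta_h=b_h=\gamma_h$ for $h\notin\Delta$. We abbreviate $L_j=L_j(\gamma)$ and $R_j=R_j(\delta)$. A weight $\alpha\in L_j\cap R_l$ at $p_i$ satisfies $\delta_h\leq\alpha_h\leq\gamma_h$ for $h\neq i,j,l$. Therefore:
\begin{equation}\label{eq:overlap}
L_j\cap R_l\neq\emptyset\quad\Longrightarrow\quad\Delta\subset\{i,j,l\}.
\end{equation}
We distinguish three cases.

\smallskip
\noindent{\em Case 1: $\Delta$ has at least three elements.} Since $d+1\geq4$, we may choose $i$ so that $\Delta\setminus\{i\}$ has at least three elements. By (\ref{eq:overlap}) the $2d$ multisets $L_j,R_j$ are pairwise disjoint, and $r\geq2d$.

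\smallskip
\noindent{\em Case 2: $\Delta$ has one element.} Say $\Delta=\{1\}$, and take $i=0$. By (\ref{eq:overlap}) the multisets $L_2,\dots,L_d,R_2,\dots,R_d$ are pairwise disjoint, so $r\geq2d-2$.

Suppose that equality holds. Then each of these multisets has a single element, and together they exhaust $W_0(E)$. By Remark \ref{rem:single}, every $\alpha\in W_0(E)$ has $\alpha_1\in\{\gamma_1,\delta_1\}$. On the other hand $\gamma_1<b_1<\delta_1$, so the class of $b$ is not in $W_0(E)$. Since $W_0(B)$ is the union of $W_0(A)$, $W_0(E)$ and $W_0(C)$, either $A$ or $C$ has a summand $\cO_{b'}$ with $b'\equiv b$ modulo $\Q u_0$. Lemma \ref{lem:planes}, applied to this summand with $(i,j,l)=(0,2,3)$, gives a weight $\alpha\in W_0(E)$ with $\alpha_1=b_1$, a contradiction. Thus $r>2d-2$ in this case.

\smallskip
\noindent{\em Case 3: $\Delta$ has two elements.} Say $\Delta=\{1,2\}$, and take $i=0$. By (\ref{eq:overlap}) the multisets $L_1,\dots,L_d,R_3,\dots,R_d$ are pairwise disjoint, so $r\geq2d-2$.

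Suppose that equality holds. Again each of these multisets has a single element, so $\cO_\gamma$ appears only once in $C$, by Lemma \ref{lem:planes}. By Remark \ref{rem:single}, the weights at $p_0$ are
$$\alpha^j=\gamma+c_ju_j\quad(1\leq j\leq d),\qquad\beta^j=\delta-c'_ju_j\quad(3\leq j\leq d),$$
with $c_j,c'_j>0$. In particular, for $h\geq3$, the only weight whose $h$-th coordinate is larger than $\gamma_h$ is $\alpha^h$, and the only one whose $h$-th coordinate is smaller than $\gamma_h$ is $\beta^h$.

Let $\cO_{\gamma'}$ be any summand of $C$. Lemma \ref{lem:planes}, applied to $\gamma'$ with $(j,l)=(1,2)$ and $(2,1)$, gives two different weights whose $h$-th coordinates equal $\gamma'_h$ for all $h\geq3$. By the previous observation, $\gamma'_h=\gamma_h$ for $h\geq3$. Next we apply the lemma to $\gamma'$ with $(j,l)=(3,1)$ and $(3,2)$. The weights obtained have third coordinate larger than $\gamma'_3=\gamma_3$, so both are equal to $\alpha^3$. This gives $\gamma'_2=\gamma_2$ and $\gamma'_1=\gamma_1$, respectively.

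We have shown that $\gamma'\equiv\gamma$ modulo $\Q u_0$. The same argument at the point $p_3$ shows that $\gamma'\equiv\gamma$ modulo $\Q u_3$. Hence $\gamma'=\gamma$, and $C=\cO_\gamma$. Applying this to the dual monad and the triple $-\gamma>-b>-\delta$, we get $A=\cO_\delta$. Since $\Delta$ has two elements, $\delta-\gamma$ has the required form.
\end{proof}

\section{Low rank bundles with large torus symmetry}\label{sec:main}

We start with the bundles that will turn out to be extremal.

\subsection{Example: Weighted null correlation bundles}\label{ssec:example}

Let $d\geq2$, let $y_1,z_1,\dots,y_d,z_d$ be coordinates on $\PP^{2d-1}$, and let $a_i,b_i$ be positive integers such that $e=a_i+b_i$ does not depend on $i$. Consider the minimal monad
$$\cO(-e)\stackrel{g}{\longrightarrow}\bigoplus_{i=1}^d\big(\cO(-a_i)\oplus\cO(-b_i)\big)\stackrel{f}{\longrightarrow}\cO,$$
in which the $i$-th blocks of $g$ and $f$ are $(z_i^{b_i},-y_i^{a_i})$ and $(y_i^{a_i},z_i^{b_i})$, respectively. We call its cohomology a {\em weighted null correlation bundle}. This construction is classical (see \cite{Ho2}, and \cite{Ein} for $\PP^3$); for $a_i=b_i=1$ it gives the usual null correlation bundle, up to a twist.

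The bundle has rank $2d-2$, and it does not split because its $\HH^1_*$ is not zero. It is equivariant under the torus of diagonal matrices that multiply the $d$ monomials $y_i^{a_i}z_i^{b_i}$ by a common scalar (we take the reduced identity component). This torus has dimension $d+1$ and contains the homotheties, so it induces an effective action of a $d$-dimensional torus on $\PP^{2d-1}$.

\subsection{The bounds on the rank}\label{ssec:bounds}

\begin{theorem}\label{thm:bound}
Let $T$ be a torus of dimension $d$ acting on $\PP^n$ with finite kernel, and let $E$ be a non-split $T$-equivariant bundle of rank $r<n$. Then $r\geq2d-2$. If moreover $r<\binom d2$, then $E$ has a minimal monad, $n$ is odd, and $r=n-1$.
\end{theorem}

\begin{proof}
Since $r\geq2$, there is nothing to prove for $d\leq2$. Let $d\geq3$, and let $P$ be a toric subspace of dimension $d$.

If $\HH^p_*(E_{|P})\neq0$ for some $2\leq p\leq d-2$, then $d\geq4$, and Corollary \ref{cor:binomial} gives
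\begin{equation}\label{eq:middle}
r\geq\binom dp\geq\binom d2\geq2d-2.
\end{equation}
Otherwise $E_{|P}$ has a minimal monad by Lemma \ref{lem:monad}. Its two ends are non-zero by Corollary \ref{cor:ends}, so $r\geq2d-2$ by Proposition \ref{prop:toric}.

Now assume that $r<\binom d2$. By the first part $d\geq5$, and by (\ref{eq:middle}) we have $\HH^p_*(E_{|P})=0$ for $2\leq p\leq d-2$. Lemma \ref{lem:propagate} gives $\HH^p_*(E)=0$ for $2\leq p\leq n-2$. Hence $E$ has a minimal monad on $\PP^n$, with $C\neq0$ by Corollary \ref{cor:ends}. Proposition \ref{prop:KPR} yields $2\lfloor n/2\rfloor\leq r<n$, so $n$ is odd and $r=n-1$.
\end{proof}

\begin{corollary}\label{cor:half}
Let $T$ be a torus of dimension $d$ acting effectively on $\PP^n$. If $d>(n+1)/2$, or if $n$ is even and $d(d-1)\geq2n$, then every $T$-equivariant bundle of rank less than $n$ splits.
\end{corollary}

\subsection{The extremal case}\label{ssec:extremal}

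\begin{theorem}\label{thm:equality}
In the situation of Theorem \ref{thm:bound}, assume that $d\geq4$ and $r=2d-2$. Then $n=2d-1$ and, in suitable coordinates diagonalizing $T$, the bundle $E$ is a twist of a weighted null correlation bundle.
\end{theorem}

\begin{proof}
We divide the proof into three steps.

\smallskip
\noindent{\em Step 1: The monad.} Let $P$ be a toric subspace of dimension $d$. We claim that $\HH^p_*(E_{|P})=0$ for $2\leq p\leq d-2$. For $d\geq5$ this follows from (\ref{eq:middle}), because $\binom d2>2d-2$. If $d=4$ and $\HH^2_*(E_{|P})\neq0$, then $\HH^1_*(E_{|P})=\HH^3_*(E_{|P})=0$ by Lemma \ref{lem:six}. Since $n>6$, we may choose a linear subspace $P'\supset P$ of dimension five. Lemma \ref{lem:propagate}, with $(a,b)=(1,3)$ and $(3,1)$, shows that $\HH^p_*(E_{|P'})=0$ for $1\leq p\leq4$. Then $E_{|P'}$ splits, and so does $E_{|P}$, a contradiction.

By the claim and Lemmas \ref{lem:propagate} and \ref{lem:monad}, $E$ has a minimal monad on $\PP^n$, whose ends are non-zero by Corollary \ref{cor:ends}. We apply Proposition \ref{prop:toric} to its restrictions to all the toric subspaces of dimension $d$. We find that $A=\cO_\delta$, that $C=\cO_\gamma$, and that $v:=\delta-\gamma$ has the following property:
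\begin{itemize}
\item[($*$)] for every basis of $M_\Q$ chosen among the $u_j$, the vector $v$ is a combination, with positive coefficients, of exactly two elements of the basis.
\end{itemize}
Now $\rk B=2d$, so Lemma \ref{lem:kernel} gives $n\leq2d-1$. As $n>r=2d-2$, we get $n=2d-1$. Thus $f=(f_0,\dots,f_n)$ and $g=(g_0,\dots,g_n)$ are systems of $n+1$ forms without common zeros on $\PP^n$. In particular none of these forms is zero, and $\deg f_i+\deg g_i=v$ for all $i$.

\smallskip
\noindent{\em Step 2: The degrees of the coordinates.} Let $\sigma$ be the strictly convex cone generated by $u_0,\dots,u_n$, and fix an index $j$. Some $g_i$ does not vanish at $p_j$, so its degree is a positive multiple of $u_j$, while $\deg f_i\in\sigma$. Hence the largest $t$ such that $v-tu_j\in\sigma$ is positive.

Let $\tau$ be the smallest face of $\sigma$ containing $v-tu_j$. By the maximality of $t$, the vector $u_j$ is not in the linear span of $\tau$. By Carath\'eodory's theorem, $v-tu_j$ is a non-negative combination of linearly independent vectors $u_h\in\tau$. Together with $u_j$, they extend to a basis chosen among $u_0,\dots,u_n$. Then ($*$) provides an index $j'$ such that $u_j,u_{j'}$ are independent and
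\begin{equation}\label{eq:pair}
v=k_ju_j+k_{j'}u_{j'},\qquad k_j,k_{j'}>0.
\end{equation}

It follows that the $2d$ vectors $u_j$ have non-zero images in the $d$-dimensional space $M_\Q/\Q v$, and that the line spanned by any of these images contains at least two of them. Since the images span $M_\Q/\Q v$, there are exactly $d$ such lines, they are independent, and each contains exactly two images. So the indices are partitioned into $d$ pairs $\{j,j'\}$, and the numbers $k_j$ in (\ref{eq:pair}) are well defined.

\smallskip
\noindent{\em Step 3: The entries of the monad.} Suppose that a monomial $\prod_h x_h^{e_h}$ has degree a multiple of $u_j$. Working modulo $v$, we see that $e_hu_h+e_{h'}u_{h'}$ is a multiple of $v$ for each pair $\{h,h'\}\neq\{j,j'\}$, and this multiple is non-negative. The degree of the monomial is then $e_ju_j+e_{j'}u_{j'}+sv$ with $s\geq0$. By (\ref{eq:pair}) we must have $e_{j'}+sk_{j'}=0$. Hence $e_{j'}=s=0$, and the monomial is a power of $x_j$.

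Therefore an entry of $f$ or $g$ that does not vanish at $p_j$ is a scalar multiple of a power of $x_j$. Each of the $n+1$ points $p_j$ requires one such entry of $f$ and one of $g$, so all the entries are of this type. After reordering and rescaling the summands of $B$, we may assume that $f_j$ is a power of $x_j$. The equality $\deg f_j+\deg g_j=v$, together with Step 2, then forces
$$f_j=x_j^{k_j},\qquad g_j=\lambda_jx_{j'}^{k_{j'}},\qquad\lambda_j\in k^*.$$
The condition $f\circ g=0$ reads $\lambda_{j'}=-\lambda_j$. For each pair, rescaling $x_{j'}$ and the corresponding summand of $B$, we obtain $\lambda_j=1$ and $\lambda_{j'}=-1$. Finally, $k_j+k_{j'}=|v|$ does not depend on the pair. Up to a twist, this is the monad of Section \ref{ssec:example}.
\end{proof}

For $r\leq n-2$, Theorem \ref{thm:bound} bounds $d$ by roughly $\sqrt{2r}$. We know of no example showing that $d$ can grow with $r$ in this range, and we leave the following question open:

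\begin{problem}
Determine the largest dimension of a torus acting effectively on $\PP^n$ that admits a non-split equivariant bundle of rank $n-2$.
\end{problem}

\end{document}
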